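\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}
\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{-0.01mm}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{example}{Example}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{lemma}[example]{Lemma}

\def\proof{\medskip\noindent{\it Proof --- \ }}
\def\cqfd{\hfill$\Box$\bigskip}
\def\finex{\hfill$\Diamond$}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Sl{\mathfrak{sl}}
\def\SG{\mathfrak S}
\def\CC{{\cal C}}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\eps{\varepsilon}
\def\bu{{\bullet}}
\def\ci{{\circ}}
\def\jj{{\mathbf j}}
\def\sgn{{\rm sgn}}
\def\con{{\rm Con\,}}
\def\ind{{\rm Ind}}

\title{\bf Constructible characters and canonical bases\\ by insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
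\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Leclerc and Miyachi which computes
the canonical basis of a level $2$ irreducible $U_v(\Sl_\infty)$-module and
identifies it at $v=1$ with the constructible characters of type $B$ and $D$.
When symbols are written as words, both sets are generated from a single word
by the same three insertions. Lusztig's classification of the constructible
characters is not used, and comes out as a consequence.
\end{abstract}

\section{Introduction}

In \cite{LM} Leclerc and Miyachi found that the constructible characters of
the classical Weyl groups can be read from a canonical basis.
Let $\La=\La_k+\La_{k+r}$ with $r\ge 0$, and let $\Phi$ embed the irreducible
$U_v(\Sl_\infty)$-module $V(\La)$ in the Fock space $F(\La)$.
The standard basis $\{u_\Si\}$ of $F(\La)$ is indexed by Lusztig's symbols,
and so are the irreducible characters $\chi_\Si$ of the Weyl groups of
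type $B_m$, $m\ge 0$.
Their theorem says that the canonical basis $\{b_S\}$ of $V(\La)$ and the
constructible characters $\psi_S$ for the parameters $q^r,q,\ldots,q$ are
given by
\begin{equation}\label{main}
\Phi(b_S)=\sum_{\Si\in\CC(S)}v^{n(\Si)}\,u_\Si,
\qquad\qquad
\psi_S=\sum_{\Si\in\CC(S)}\chi_\Si .
\end{equation}
Here $S$ runs over the standard symbols. Certain entries of $S$ are grouped
in pairs, $\CC(S)$ is obtained by exchanging pairs between the two rows,
and $n(\Si)$ counts the exchanges. There is a companion statement in type $D$.

The proof of the first formula in \cite{LM} is an induction on the principal
degree. It lowers a suitably chosen entry of $S$, distinguishes four cases,
and follows the pairs through each of them. The second formula is then deduced
from Lusztig's classification of constructible characters
\cite[22.24]{Lu03}, which has a separate proof.

We write a symbol as a word in four letters $x,y,\bu,\ci$ and argue by
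induction on its length, so that the rank and the highest weight vary.
The sums in (\ref{main}) are exactly what one gets from $x^r$ by repeatedly
inserting
\[
\ci,\qquad \bu,\qquad\mbox{or}\qquad xy+v\,yx .
\]
An insertion leaves the existing pairs alone, so there is nothing to follow,
and the induction step for the first formula is the single line~(\ref{step}).
For characters, the first and third insertions are truncated inductions,
and the sign character exchanges the first two. Thus the second formula
follows from the definition of constructibility, without the classification.

Section~\ref{S2} proves the first formula, together with the fact that
every $b_S$ is given by a monomial in divided powers.
Section~\ref{S3} recalls the definition of constructible characters and the
classical facts on irreducible characters that we need.
Section~\ref{S4} proves the second formula, describes the families,
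and treats type $D$.

Several ingredients come from earlier work. The four-letter words and their
brackets are the weights and cup diagrams of Brundan and Stroppel \cite{BS}.
Planar diagrams for level $2$ canonical bases go back to Green \cite{Gr};
see also \cite{FK} for $U_v(\Sl_2)$ and \cite{CWZ} for the whole Fock space.
The two-letter identities (\ref{local}) are implicit in \cite{LM}.
They appear as shifts and cups in the work of Huerfano and Khovanov \cite{HK},
who observe for $r=0$ that monomials produce all diagrams.
Jacon and Lacabanne \cite{JL} slide entries by divided powers to prove a column
removal theorem in any level, which describes the insertion of $\bu$.
Lemmas~\ref{gen} and~\ref{J} restate steps of Lusztig's treatment of type $B$
\cite[Chapter~22]{Lu03}, and we include their proofs.
Our contribution is to derive both formulas from one recursion,
Lemma~\ref{ins}.

\section{Canonical bases}\label{S2}

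\subsection{}\label{setup}
We begin with $U_v(\Sl_{n+1})$ and $\La=\La_k+\La_{k+r}$, where
$1\le k\le k+r\le n$. The conventions are those of \cite{LM}.
The module $V(\La_k)$ has a basis $\{u_\beta\}$ indexed by the $k$-subsets of
$\{1,\ldots,n+1\}$. The generator $f_j$ replaces $j$ by $j+1$ in $\beta$ if
$j\in\beta$ and $j+1\notin\beta$, and kills $u_\beta$ otherwise.
The generator $t_j$ multiplies $u_\beta$ by
$v^{|\beta\cap\{j\}|-|\beta\cap\{j+1\}|}$.
On $F(\La)=V(\La_{k+r})\otimes V(\La_k)$ we have
\begin{equation}\label{coprod}
f_j(u_\beta\otimes u_\gamma)
=u_\beta\otimes f_ju_\gamma+f_ju_\beta\otimes t_ju_\gamma .
\end{equation}
Write $u_S=u_\beta\otimes u_\gamma$, where $S=\binom{\beta}{\gamma}$ is the
symbol with rows $\beta_1<\cdots<\beta_{k+r}$ and $\gamma_1<\cdots<\gamma_k$.
It is standard if $\beta_i\le\gamma_i$ for $i\le k$.
The embedding $\Phi$ sends the highest weight vector $u_\La$ to $u_{S_0}$,
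where $S_0=\binom{1,\ldots,k+r}{1,\ldots,k}$.

By a monomial we mean a product of divided powers $f_j^{(d)}$.
The bar involution of $V(\La)$ is semilinear for $v\mapsto v^{-1}$ and fixes
$Mu_\La$ for every monomial $M$. Let $V_\Z$ be the $\Z[v,v^{-1}]$-span of these
vectors, and let $L$ be the span of the $u_S$ over the rational functions
regular at $v=0$. The canonical basis is indexed by the standard symbols,
and $b_S$ is the unique bar-invariant element of $V_\Z$ such that
$\Phi(b_S)\equiv u_S \bmod vL$ (see \cite{Ka,KN}).

\subsection{}
We identify both $S$ and $u_S$ with the word of length $n+1$ whose $j$th
letter is
\[
x\ \mbox{ if } j\in\beta\setminus\gamma,\qquad
y\ \mbox{ if } j\in\gamma\setminus\beta,\qquad
\bu\ \mbox{ if } j\in\beta\cap\gamma,\qquad
\ci\ \mbox{ if } j\notin\beta\cup\gamma .
\]
From now on words of any length $N\ge 0$ are allowed, and rows may be empty.
The {\em excess} of a word is the number of $x$'s minus the number of $y$'s,
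which is $r$ for the symbols above.

A symbol is standard if and only if $|\beta\cap[1,j]|\ge|\gamma\cap[1,j]|$ for
all $j$, that is, no prefix of its word has more $y$'s than $x$'s.
If we read $x$ as an opening bracket and $y$ as a closing one, this means that
every $y$ is matched. The matched brackets are the {\em pairs} of $S$.

(In \cite{LM} the pairs are formed in stages: at stage $l=1,2,\ldots$ each free
$y$ is joined to the letter $l$ places to its left, if this is a free $x$.
The result is the same. Suppose that the earlier stages have joined exactly the
matched brackets at distance $<l$, and take a free $y$. If its matching bracket
is at distance $l$, they are now joined. If it is farther, an $x$ standing
$l$ places to the left is closed before $y$, so it is not free.)

Let $\CC(S)$ be the set of words obtained from a standard word $S$ by
exchanging $x$ and $y$ in some of its pairs, let $n(\Si)$ be the number of pairs
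exchanged, and put
\[
P_S=\sum_{\Si\in\CC(S)}v^{n(\Si)}\,\Si .
\]

\begin{theorem}[Leclerc--Miyachi]\label{thA}
For every standard symbol $S$ we have $\Phi(b_S)=P_S$.
Moreover $b_S=Mu_\La$ for a monomial $M$ in the $f_j$ and $f_j^{(2)}$.
\end{theorem}

\subsection{}
For words $w$ and $c$, let $w[c]_i$ be the result of inserting $c$ after the
first $i$ letters of $w$. We extend this notation bilinearly.
The words $\bu$, $\ci$, $xy$ will be called {\em blocks}. Note that
$P_\bu=\bu$, $P_\ci=\ci$ and $P_{xy}=xy+v\,yx$.

\begin{lemma}\label{ins}
The standard words of excess $r$ are the words obtained from $x^r$ by
successive insertions of blocks. If $w$ is standard and $c$ is a block, then
$P_{w[c]_i}=P_w[P_c]_i$.
\end{lemma}

\proof
Inserting or deleting a block does not affect standardness or the matching of
the other letters, and a factor $xy$ is always a pair.
A standard word containing no block is a power of $x$, because its first $y$
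would follow an $x$.
\cqfd

\subsection{}
Give each letter $z$ a size $|z|$, the number of entries it represents:
$|\ci|=0$, $|x|=|y|=1$, $|\bu|=2$.
The {\em content} of a word is the sequence of sizes of its letters.
A linear combination of words with the same content and excess is called
{\em homogeneous}.

By (\ref{coprod}), $f_j$ acts only on the letters in positions $j$ and $j+1$,
through an operator $f$ on two-letter words which does not depend on $j$ or on
the other letters. For every letter $z$,
\begin{equation}\label{local}
f(\bu\ci)=xy+v\,yx,\qquad
f^{(2-|z|)}(\bu z)=z\bu,\qquad
f^{(|z|)}(z\ci)=\ci z .
\end{equation}
These are read directly from (\ref{coprod}), the only second power being
$f^2(\bu\ci)=f(xy+v\,yx)=(v^{-1}+v)\,\ci\bu$.

Write $Q\leadsto Q'$ if $Q'=MQ$ for a monomial $M$ in the $f_j$ and $f_j^{(2)}$.
The exponents in (\ref{local}) depend only on $|z|$. So one monomial slides a
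$\bu$ to the right, or a $\ci$ to the left, through all the words of a
homogeneous $Q$ at once. Hence
\begin{equation}\label{slide}
\bu^\eps\,Q\,\ci^\eta\ \leadsto\ Q[\bu^\eps\ci^\eta]_i
\qquad (\eps,\eta\in\{0,1\},\ 0\le i\le N).
\end{equation}

\medskip\noindent{\it Proof of Theorem~\ref{thA} --- \ }
For a standard word $w$ of length $N$ whose rows have $k+r$ and $k$ entries,
put $h(w)=\bu^kx^r\ci^{N-k-r}$. This is the word of $S_0$.
We claim that $h(w)\leadsto P_w$.

For $w=x^r$ the two sides are equal. Assume the claim for $w$, and let
$(\eps,\eta)$ be $(1,0)$, $(0,1)$ or $(1,1)$ according as the block $c$ is
$\bu$, $\ci$ or $xy$. Then
\begin{equation}\label{step}
h(w[c]_i)=\bu^\eps\,h(w)\,\ci^\eta
\ \leadsto\ \bu^\eps\,P_w\,\ci^\eta
\ \leadsto\ P_w[\bu^\eps\ci^\eta]_i
\ \leadsto\ P_w[P_c]_i .
\end{equation}
The first arrow is the assumption, with $f_j$ replaced by $f_{j+\eps}$.
The second is (\ref{slide}). The third is $f_{i+1}$ if $c=xy$, and is an
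equality otherwise. By Lemma~\ref{ins} the claim follows.

Thus $P_S=\Phi(Mu_\La)$ for a monomial $M$. The vector $Mu_\La$ lies in $V_\Z$
and is bar-invariant, and $P_S\equiv u_S\bmod vL$. Therefore $Mu_\La=b_S$.
\cqfd

\begin{example}{\rm
The symbol $S=\binom{1\ 2}{3\ 4}$ is the word $xxyy=(xy)[xy]_1$.
Here (\ref{step}) reads
\[
\bu\bu\ci\ci\ \xrightarrow{\ f_2\ }\ \bu(xy+v\,yx)\ci
\ \xrightarrow{f_3f_1}\ x\bu\ci y+v\,y\bu\ci x
\ \xrightarrow{\ f_2\ }\ xP_{xy}\,y+v\,yP_{xy}\,x .
\]
So $b_S=f_2f_3f_1f_2u_\La$ and
$\Phi(b_S)=xxyy+v\,xyxy+v\,yxyx+v^2\,yyxx$.
\finex}
\end{example}

\subsection{}\label{infty}
For $U_v(\Sl_\infty)$ and $k\in\Z$, the rows of a symbol are sequences
$(\beta_i)_{i\le k+r}$ and $(\gamma_i)_{i\le k}$ with $\beta_i=\gamma_i=i$ for
$i\ll0$. Its word is indexed by $\Z$. Choose an interval such that both $S$ and
$S_0$ have only $\bu$'s to the left of it and only $\ci$'s to the right.
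If $S$ restricts to $w$ on this interval, then $S_0$ restricts to $h(w)$.
The monomial found above, with its indices translated, takes $u_{S_0}$ to $P_S$.
So Theorem~\ref{thA} holds for $U_v(\Sl_\infty)$ as well.

\section{Constructible characters and families}\label{S3}

\subsection{}
We follow \cite[Chapters~20 and~22]{Lu03}. Let $W$ be a finite Coxeter group,
with a parameter in $\{1,q,q^2,\ldots\}$ for each conjugacy class of generators.
The $a$-invariant of an irreducible character is minus the lowest exponent of
$q$ in the corresponding Schur element of the Iwahori--Hecke algebra.
It is additive on outer tensor products. If $\xi$ is an irreducible character
of a standard parabolic subgroup $W_I$, all constituents of $\ind_{W_I}^W\xi$
have $a$-invariant at least $a_\xi$. The truncated induction
$\jj_{W_I}^W(\xi)$ keeps those for which equality holds.
It is extended linearly, and it is transitive.

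The set $\con W$ of constructible characters is $\{1\}$ if $W$ is trivial.
Otherwise it consists of the $\jj_{W_I}^W(\varphi)$ and
$\sgn\otimes\jj_{W_I}^W(\varphi)$ with $W_I\ne W$ and $\varphi\in\con W_I$.
By induction, the constructible characters of a direct product are the outer
tensor products of those of its factors.
Families are the classes of the equivalence relation on irreducible characters
generated by occurring in a common constructible character.

\subsection{}\label{facts}
Let $W_m=\langle s_0,\ldots,s_{m-1}\rangle$ be the Weyl group of type $B_m$,
with parameters $q^r,q,\ldots,q$, and let $W'_m\subset W_m$ be the Weyl group of
type $D_m$, with parameter $q$. The groups $W_0$, $W'_0$, $W'_1$ are trivial.
A symbol $S$ of excess $r$ determines the bipartition $(\lambda,\mu)$ with parts
$\beta_i-i$ and $\gamma_i-i$. Its degree $m=|\lambda|+|\mu|$ is the principal
degree of $u_S$, and we write $\chi_S=\chi_{(\lambda,\mu)}$ for the
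corresponding irreducible character of $W_m$.
Two words of excess $r$ give the same bipartition if and only if they differ
only by initial $\bu$'s and final $\ci$'s.

We shall use the following classical facts; see \cite[Chapters~5 and~6]{GP},
\cite[Chapter~4]{Lu84} and \cite[22.4, 22.5, 22.14]{Lu03}.
\begin{itemize}
\item[(A)] The sign character of $\SG_l$ has $a$-invariant $\binom l2$.
The constructible characters of $\SG_l$ are the irreducible ones, and each is
the truncated induction of the sign character of a Young subgroup.

\item[(B1)] $\sgn\otimes\chi_{(\lambda,\mu)}=\chi_{(\mu',\lambda')}$, where
the prime denotes the conjugate partition.

\item[(B2)] (Pieri's rule.) If $S$ has degree $m$ and $k\ge m+l$, then
$\ind_{W_m\times\SG_l}^{W_{m+l}}(\chi_S\boxtimes\sgn)$ is the sum of the
$\chi_\Si$ over all symbols $\Si$ obtained by raising $l$ of the entries of $S$
by~$1$.

\item[(B3)] If $z_1\ge z_2\ge\cdots\ge z_{2k+r}$ are the entries of $S$, the
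$a$-invariant of $\chi_S$ is $\sum_t(t-1)z_t$ minus the same sum for $S_0$.

\item[(D)] Let $r=0$, $m\ge1$, and let $\sharp$ exchange the rows of a symbol.
The irreducible characters of $W'_m$ are the $\chi'_S=\chi'_{S^\sharp}$ for
$S\ne S^\sharp$, and two characters $\chi_S^{I},\chi_S^{II}$, conjugate under
$s_0$, for each $S=S^\sharp$. Induction to $W_m$ sends $\chi'_S$ to
$\chi_S+\chi_{S^\sharp}$, sends $\chi_S^{I}$ and $\chi_S^{II}$ to $\chi_S$,
and preserves $a$-invariants.
\end{itemize}

\subsection{}
For a character $\varphi$ of $W_m$ and $l\ge0$ put
$J_l\varphi=\jj_{W_m\times\SG_l}^{W_{m+l}}(\varphi\boxtimes\sgn)$.
Define $J'_l$ in the same way for the groups $W'_m$.

\begin{lemma}\label{gen}
$\bigsqcup_m\con W_m$ is the smallest set of characters which contains the
trivial character of $W_0$ and is stable under the $J_l$ and under tensoring
with $\sgn$. The same holds for $\bigsqcup_m\con W'_m$ and the $J'_l$,
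if conjugation by $s_0$ is added to the operations.
\end{lemma}

\proof
Stability follows from the definition. A proper standard parabolic subgroup of
$W_m$ is $W_p\times Y$, where $p<m$ and $Y$ is a Young subgroup of $\SG_{m-p}$.
By (A), its constructible characters are the $\varphi\boxtimes\xi$, where
$\varphi\in\con W_p$ and $\xi$ is the truncated induction of $\sgn$ from some
$\SG_{l_1}\times\cdots\times\SG_{l_t}\subset Y$. By transitivity
$\jj(\varphi\boxtimes\xi)=J_{l_t}\cdots J_{l_1}\varphi$, and minimality follows
by induction on $m$. In type $D$, conjugation by $s_0$ is a diagram
automorphism, and up to this automorphism the proper standard parabolic
subgroups have the form $W'_p\times Y$. So the same argument applies.
\cqfd

\section{Constructible characters of type $B$ and $D$}\label{S4}

\subsection{}
In this section all words have excess $r$. For a homogeneous
$Q=\sum_S c_S(v)\,S$ with coefficients in $\Z[v]$, put
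$\chi(Q)=\sum_S c_S(1)\,\chi_S$. Thus $\chi(\bu Q)=\chi(Q\ci)=\chi(Q)$.
Let $Q^*$ be obtained by reversing each word and exchanging $\bu$ with $\ci$.

\begin{lemma}\label{J}
Let $Q$ be homogeneous, and let $l$ be the total size of the letters after
position $i$ in any of its words. Then
\begin{itemize}
\item[\rm(a)] $\sgn\otimes\chi(Q)=\chi(Q^*)$,
\item[\rm(b)] $J_l\,\chi(Q)=\chi(Q[\ci]_i)$,
\item[\rm(c)] $J_{l+1}\,\chi(Q[\bu]_i)=\chi(Q[P_{xy}]_i)$.
\end{itemize}
\end{lemma}

\proof
We may assume that $Q$ is a word, beginning with as many $\bu$'s as (B2)
requires. The top and bottom rows of $Q^*$ are the reflected complements of
$\gamma$ and $\beta$. These encode $\mu'$ and $\lambda'$, so (a) is (B1).

Suppose that $p$ entries of a symbol are raised by $1$. List the old entries as
$z_1\ge z_2\ge\cdots$, putting a raised entry first in case of a tie.
The list stays weakly decreasing after raising. By (B3) the $a$-invariant
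increases by $\sum(t-1)$, summed over the raised $z_t$. This equals $\binom p2$
if and only if these are $z_1,\ldots,z_p$. So by (B2), $J_p$ raises the $p$
largest entries, and sums over both choices if there is a tie for the last
place.

In (b) the raised entries are those after position $i$, and raising them
inserts a $\ci$. In (c) they are those after the new $\bu$, together with
one of the two entries of this $\bu$. Raising the bottom one turns $\bu$ into
$xy$, and raising the top one turns it into $yx$.
\cqfd

\begin{theorem}[Leclerc--Miyachi]\label{thB}
Let $k\ge m$ and $n\ge m-1+k+r$. Setting $v=1$ and replacing $u_\Si$ by
$\chi_\Si$ gives a bijection
\[
\Phi(b_S)\ \longmapsto\ \psi_S=\sum_{\Si\in\CC(S)}\chi_\Si
\]
from the canonical basis vectors of $V(\La)$ of principal degree $m$ onto
$\con W_m$. The same is true for $U_v(\Sl_\infty)$ and any $k\in\Z$.
\end{theorem}

\proof
Let $X$ be the set of all $\chi(P_w)$, with $w$ standard of any length.
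The bounds on $k$ and $n$ ensure that every bipartition of $m$ comes from a
symbol as in \ref{setup}; for $\Sl_\infty$ this is automatic.
So, by Theorem~\ref{thA}, the image of our map consists of the characters of
$W_m$ that lie in $X$. The map is injective, since $S$ is the only element of
$\CC(S)$ with $|\lambda|$ minimal. It remains to show that
$X=\bigsqcup_m\con W_m$.

The character $\chi(x^r)$ is the trivial character of $W_0$.
Inserting $\ci$ preserves constructibility by Lemma~\ref{J}\,(b).
So does inserting $\bu$, by (a), since $Q[\bu]_i=(Q^*[\ci]_{N-i})^*$.
So does inserting $P_{xy}$, by (c).
Hence all elements of $X$ are constructible, by Lemma~\ref{ins}.

Conversely, at $v=1$ the involution $*$ fixes $x^r$ and permutes the three kinds
of insertion, so $X$ is stable under tensoring with $\sgn$.
To compute $J_l\,\chi(P_w)$, prefix $\bu$'s to $w$ until it has at least $l$
entries, and count entries from the right. Either some suffix of $w$ has total
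size $l$, and (b) applies, or a suffix of total size $l-1$ is preceded by a
$\bu$, and (c) applies. By Lemma~\ref{ins} the result lies in $X$.
Now Lemma~\ref{gen} shows that $X$ contains all constructible characters.
\cqfd

Lusztig calls an involution of a finite ordered set $r$-admissible if it reduces
to the identity on $r$ points by successive deletions of orbits made of two
consecutive elements. By Lemma~\ref{ins} these are the bracket matchings of
standard words, so we have recovered his description \cite[22.24]{Lu03} of
$\con W_m$. If that description is taken as known, as it is in \cite{LM},
this remark alone deduces Theorem~\ref{thB} from Theorem~\ref{thA}.

\subsection{}
The families can be read off in the same way.

\begin{corollary}
$\chi_S$ and $\chi_{S'}$ lie in the same family if and only if $u_S$ and
$u_{S'}$ have the same weight in $F(\La)$.
\end{corollary}

\proof
Equality of weights means equality of contents, and each $P_w$ is homogeneous.
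Conversely, words of a given content are connected by exchanges of an $x$ and a
$y$ separated only by $\bu$'s and $\ci$'s. Let $S$ and $S'$ differ by one such
exchange. Delete from $S$ all $\bu$'s and $\ci$'s, then these two letters, and
then factors $xy$ or $yx$ until $x^r$ is left. Undo the deletions, inserting
$P_{xy}$ for each deleted $xy$ or $yx$. This gives a $P_w$ in which both $S$ and
$S'$ occur.
\cqfd

\subsection{}
Finally we take $r=0$ and pass to type $D$.

\begin{theorem}[Leclerc--Miyachi]\label{thD}
Let $k\ge m\ge1$ and $n\ge m-1+k$, and let $b_S$ run over the canonical basis
vectors of $V(2\La_k)$ of principal degree $m$.
The constructible characters of $W'_m$ are
\[
\frac12\sum_{\Si\in\CC(S)}\chi'_\Si\quad(S\ne S^\sharp),
\qquad\qquad
\chi_S^{I},\ \chi_S^{II}\quad(S=S^\sharp).
\]
\end{theorem}

\proof
Let $\ind$ denote induction from $W'_m$ to $W_m$, for all $m\ge0$.
It commutes with tensoring by $\sgn$ and is unchanged by conjugation by $s_0$.
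Since it preserves $a$-invariants, transitivity of induction gives
$\ind\circ J'_l=J_l\circ\ind$. By Lemma~\ref{gen} it therefore maps
$\con W'_m$ onto $\con W_m=\{\psi_S\}$.

Let $\varphi\in\con W'_m$ with $\ind\,\varphi=\psi_S$.
If $S\ne S^\sharp$, then $\sharp$ exchanges all the pairs of $S$ and acts freely
on $\CC(S)$, so (D) forces $\varphi=\frac12\sum_{\Si\in\CC(S)}\chi'_\Si$.
If $S=S^\sharp$, then $\psi_S=\chi_S$, so $\varphi$ is $\chi_S^{I}$ or
$\chi_S^{II}$. Both occur, because they are conjugate under $s_0$.
\cqfd

\end{document}
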